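\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\sg}{{\tilde g}}
\newcommand{\sq}{{\tilde b}}
\newcommand{\ub}{\bar u}
\newcommand{\sla}[1]{\rlap{/}#1}
\begin{document}

\begin{center}
{\large\bf Inclusive $Z$ decays and the heavy bottom squark mass\\
in the light gluino and light bottom squark scenario}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
The gluino loop correction to $Z\to b\bar b$ and the width for
$Z\to b\bar\sq\sg/\bar b\sq\sg$ are combined at order $\alpha_s$. Their sum is
governed by an elementary function of the heavy bottom squark mass $m_{\sq'}$.
The compensation that the three-body decay offers to $R_b$, previously a free
parameter between 1 and 3 MeV, is found to be at most 1.1 MeV at the same
parameter point. The $3\sigma$ bound on $m_{\sq'}$, which had been allowed to
rise to 655 GeV, then cannot exceed about 300 GeV. Present values of $R_b$,
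$R_\ell$ and the strong coupling constant give $m_{\sq'}<165$ GeV at 95\%
confidence level for every mixing angle and CP phase, with no input from the
Higgs sector.
\end{quote}

\noindent PACS Categories: 12.38.Bx, 12.60.Jv, 13.38.Dg, 14.80.Ly

\bigskip

The minimal supersymmetric standard model (MSSM) allows a light bottom squark to
decouple from the $Z$ through mixing. Berger {\it et al.}~\cite{Berger} used
this freedom in a scenario with a gluino of mass $m_\sg=12$--16 GeV and a bottom
squark of mass $m_\sq=2$--5.5 GeV. With $s=\sin\theta_\sq$ and
$c=\cos\theta_\sq$, the light and heavy bottom squarks are
\begin{equation}
\sq=c\,\sq_R+s\,\sq_L,\qquad \sq'=-s\,\sq_R+c\,\sq_L .
\end{equation}
The heavy state does not decouple from the $Zb\bar b$ vertex. Gluino loops change
$\Gamma(Z\to b\bar b)$ by a negative amount $\delta\Gamma_v$ that grows like
$\ln m_{\sq'}$, so the fraction $R_b$ of hadronic $Z$ decays to $b\bar b$ limits
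this mass from above.

Cao {\it et al.}~\cite{Cao} obtained $m_{\sq'}<195$ GeV at $3\sigma$ in this way.
Cho~\cite{Cho} strengthened the limit with other electroweak data, and
Baek~\cite{Baek} argued that CP phases weaken it. These analyses left out the
decay $Z\to b\bar\sq\sg/\bar b\sq\sg$, whose width $\Gamma_3$ is of the same
order in $\alpha_s$. Cheung and Keung~\cite{CK} integrated its quark-exchange
diagram numerically. Luo and Rosner~\cite{LR} then supposed that a part $x$ of
$\Gamma_3$ is counted as $b\bar b$. Letting $x$ range from 1 to 3 MeV, they found
$3\sigma$ bounds from 215 to 655 GeV. To our knowledge the $R_b$ bound has
remained undetermined to this extent.

Later work used other observables. The original mass window is excluded at 95\%
confidence level (C.L.) by $e^+e^-$ hadronic cross sections~\cite{Janot} and by
event shapes~\cite{KS}; neither argument involves $m_{\sq'}$. Batell, Wagner and
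Wang~\cite{BWW} combined $Z$ and Higgs data to obtain an upper bound of about
300 GeV on $m_{\sq'}$ for $m_\sq\le15$ GeV. Their argument needs no light gluino
and is considerably tighter near the decoupling angle, but it relies on the MSSM
form of the Higgs coupling to $\sq$.

In this Letter we calculate the sum $X=\delta\Gamma_v+\Gamma_3$ analytically,
including the squark-exchange diagrams. The Kinoshita--Lee--Nauenberg
theorem~\cite{KLN} ties the two terms together, so they cannot be varied
separately. (A similar cancellation has been used for $Z$ decays with a light
scalar coupled to neutrinos~\cite{Dev}.) The result removes $x$ from the problem
and leads to a bound on $m_{\sq'}$ that holds for all mixing angles. We keep the
assumptions of Ref.~\cite{LR}. The $\sq$ decays promptly to light quarks, so that
$\sq\bar\sq$ events are hadronic but not $b$-tagged. The tagged part of the
three-body width obeys $x\le\Gamma_3$. Charginos and neutralinos do not affect
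the vertex.

The $Zb\bar b$ vertex is proportional to $\gamma^\mu(g_LP_L+g_RP_R)$, with
$g_R=\frac13\sin^2\theta_W$ and $g_L=g_R-\frac12$. We write $g_{V,A}=g_L\pm g_R$.
Labelling $\sq$ and $\sq'$ by 1 and 2, the squark couplings to the $Z$ are
\begin{equation}
g_{11}=g_R+g_As^2,\qquad g_{22}=g_R+g_Ac^2,\qquad g_{12}=g_Asc .
\end{equation}
The gluino couples through
$-\sqrt2g_s\,\sq_j^*\,\bar\sg^aT^aY_j\,b+{\rm h.c.}$, where $Y_1=sP_L-cP_R$ and
$Y_2=cP_L+sP_R$. We set $M_Z=1$ and define
\begin{gather}
r_g=m_\sg^2,\quad r_1=m_\sq^2,\quad r_2\equiv r=m_{\sq'}^2,\quad r_b=m_b^2,
\quad \eta=m_bm_\sg\sin2\theta_\sq,\nonumber\\
\ell=-\ln r_g,\quad Q=\frac{\ell^2}{2}-\frac{\pi^2}{6},\quad
\kappa=\frac{2\alpha_s}{3\pi},\quad \Gamma_0=\frac{G_FM_Z^3}{\sqrt2\,\pi}.
\end{gather}
A relative phase $\phi$ between the $P_L$ and $P_R$ terms of $Y_j$ can be
absorbed into $b_R$ when $m_b=0$. In rates summed over spins and charges it only
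replaces $\eta$ by $\eta\cos\phi$. The two signs of $\sin2\theta_\sq$ are
therefore the extreme cases.

We work to first order in $\alpha_s$, $r_g$, $r_1$ and $\eta$, and exactly in
$r>1$. Terms of order $r_b$ are dropped, as is $r_1$ in terms that carry the small
coupling $g_{11}$. Our result is
\begin{equation}\label{main}
X=\kappa\Gamma_0\left[g_{11}^2K_{11}+g_{12}^2K_{12}+g_{22}^2K_{22}
+\eta\,(K_\eta+K'_\eta)\right],
\end{equation}
where
\begin{align}
K_{12}&=K(r)+3r_g+\tfrac32r_1-3r_1\ln r_1-H(r),\label{K12}\\
K(r)&=-\ln r-2r(r-1)+(r-1)^2(2r+1)\ln\frac{r}{r-1},\label{K}\\
K_{11}&=\ell-3+2r_g(4\ell-4-Q),\label{K11}\\
K_\eta&=3g_A^2\left[B_1(r_b)-\tfrac94\right]+\tfrac94g_V^2 .\label{Keta}
\end{align}
The two-point function $B_1$ is defined in Eq.~(\ref{BS}). The small terms $H>0$,
$K_{22}\simeq1/(9r)$ and $K'_\eta$ are given in Eqs.~(\ref{H}), (\ref{K22}) and
(\ref{Kp}). At the decoupling angle, $g_{11}=0$, the sum is finite as all the
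light masses tend to zero, although $\delta\Gamma_v$ and $\Gamma_3$ diverge.

To derive Eq.~(\ref{main}), consider $Z(q)\to\bar b(p)\,\sg(k)\,\sq(l)$. Let
$t=(k+l)^2$, $u=(k+p)^2$, $\ub=1-u$ and $D_j=1/(u-r_j)$. Apart from overall
couplings, the amplitude is the matrix
\begin{equation}\label{amp}
Y_1\frac{\sla k+\sla l+m_b}{t-r_b}\gamma^\mu(g_LP_L+g_RP_R)
+\sum_jg_{1j}D_jY_j\,(l-k-p)^\mu
\end{equation}
taken between the gluino and antiquark spinors. We square it, sum over spins and
contract with $q_\mu q_\nu-g_{\mu\nu}$. For massless $b\bar b$ the same operation
gives $2(g_L^2+g_R^2)$, and the width is $\Gamma_0(g_L^2+g_R^2)$. The additional
coupling, color and phase-space factors amount to $\kappa\,dt\,du$, and there are
two charge states. Hence
\begin{equation}\label{real}
\Gamma_3=\kappa\Gamma_0\int dt\,du\,\Big[T_q+\sum_jg_{1j}^2
\left(2D_jT_I+D_j^2T_S\right)+\eta T_\eta\Big].
\end{equation}
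Here $T_q$ is the square of the first term of Eq.~(\ref{amp}). With $\lambda$ the
K\"all\'en function, the other traces are
\begin{align}
T_I&=(u-r_g)(\ub+r_1)+2r_g-\frac2t\left[r_g-(u-r_g)(r_g-r_1)\right],\nonumber\\
T_S&=(u-r_g)\,\lambda(1,u,r_1),\nonumber\\
T_\eta&=g_V\left(2g_{11}D_1+g_A\cos2\theta_\sq\,D_2\right)
\left(\frac{\ub}{t}-1-u\right)+2\ub^2Z(u),\nonumber\\
Z(u)&=g_{11}^2D_1^2+g_{11}g_A\cos2\theta_\sq\,D_1D_2-g_{12}^2D_2^2 .
\end{align}
The limits of $t$ at fixed $u$ are given by
$1-t_\pm=(u-r_g)[1+u-r_1\mp\lambda^{1/2}(1,u,r_1)]/(2u)$.

The vertex diagrams are known~\cite{vertex}. With Feynman parameters $u$, $v$,
$z=1-u-v$ and quark momenta $p_{1,2}$, they add
\begin{equation}
\kappa\sum_{ij}g_{ij}\int du\,dv\;\bar Y_i\left[-\gamma^\mu\ln\Delta_{ij}
+\frac{z\,m_\sg(p_1-p_2)^\mu}{\Delta_{ij}}\right]Y_j
\end{equation}
to the vertex, where $\Delta_{ij}=ur_i+vr_j+zr_g-uv$ and
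$\bar Y=\gamma^0Y^\dagger\gamma^0$. Their contribution to
$\delta\Gamma_v/(\kappa\Gamma_0)$ is
\begin{equation}\label{virt}
2\sum_{ij}g_{ij}^2f_{ij}+\eta g_V\left(g_{11}J_{11}
+g_A\cos2\theta_\sq\,J_{12}-g_{22}J_{22}\right),
\end{equation}
with $f_{ij}=-{\rm Re}\int du\,dv\,\ln\Delta_{ij}$ and
$J_{ij}={\rm Re}\int du\,dv\,z/\Delta_{ij}$. The $b$ self-energy involves
\begin{equation}\label{BS}
\{B_j(t),\,\Sigma_j(t)\}=-\int_0^1du\,\{1,\,2u\}\,\ln(ur_j+\ub r_g-u\ub t).
\end{equation}
We have omitted an ultraviolet constant common to $2f_{ij}$, $B_j$ and
$\Sigma_j$, since it cancels in the total.

The term $T_q$ and the wave-function correction are two cuts of the same
self-energy insertion. We treat them together, for the moment with all masses
retained. Put $G_j=g_{jj}^2+g_{12}^2$, $G=G_1+G_2=g_L^2+g_R^2$, $P=g_Lg_R$ and
$N=2-t-r_b-(t-r_b)^2$. Inserting the mass-subtracted self-energy into the $b$
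line gives
\begin{align}
F_j(t)&=\frac{\lambda^{1/2}(1,t,r_b)}{(t-r_b)^2}\Big\{\tfrac12\Sigma_j(t)
\left[(tG_j+r_bG_{3-j})N+12r_btP\right]\nonumber\\
&\hspace{8em}+S_j(t)\left[2GN+12(t+r_b)P\right]\Big\},\\
S_j(t)&=\tfrac12(-1)^j\eta\left[B_j(t)-B_j(r_b)\right]-\tfrac14r_b\Sigma_j(r_b).
\nonumber
\end{align}
The discontinuity of $F_1$ is the real emission, $\int du\,T_q={\rm Im}\,F_1/\pi$.
The pole of $F_j$ at $t=r_b$ is simple, with residue
\begin{align}
{\cal R}_j=\sqrt{1-4r_b}\,\Big\{&\left[(1-r_b)G_j+3r_bP\right]\Sigma_j\nonumber\\
&+\left[(1-r_b)G+6r_bP\right]\left[r_b\Sigma_j'+2(-1)^j\eta B_j'\right]\Big\},
\label{res}
\end{align}
where all functions are evaluated at $r_b$. The wave-function contribution to
$\delta\Gamma_v/(\kappa\Gamma_0)$ is $-{\cal R}_1-{\cal R}_2$.

As in the theory of hadronic $\tau$ decays~\cite{BNP}, Cauchy's theorem turns the
cut and the pole into an integral over the circle $|t|=(1-m_b)^2$. There we may
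expand in the light masses. With $L=\ln(-t)$,
\begin{gather}
\Sigma_1\simeq2-L+\frac2t\left[r_g+r_1(L-\ln r_1)\right],\qquad B_1\simeq2-L,
\nonumber\\
\lambda^{1/2}(1,t,r_b)\,N\simeq2-3t+t^3-3r_b(1+t^2).
\end{gather}
To this order the circle may be taken to have unit radius. The average of $t^nL$
over it is $1/n$ for $n\ne0$ and zero for $n=0$. We obtain
\begin{align}
\int dt\,du\,T_q-{\cal R}_1&=-\frac1{2\pi i}\oint F_1\,dt\nonumber\\
&=G_1\left[-\tfrac{10}3+3r_g+\tfrac32r_1-3r_1\ln r_1\right]+\eta K_\eta\nonumber\\
&\quad+r_b\left[\tfrac{27}4G_1+\tfrac94G_2-18P-\tfrac32g_A^2\Sigma_1(r_b)\right].
\label{circle}
\end{align}
The unsuppressed logarithm of $m_\sg$ and the terms of order $m_b/m_\sg$ are all
contained in ${\cal R}_1$, which cancels in $X$. The last line shows the size of
the $r_b$ terms left out of Eq.~(\ref{main}); it is worth $-0.06$ MeV for the
inputs used below. For the heavy squark,
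\begin{equation}\label{R2}
-{\cal R}_2=G_2\left(\ln r-\frac12+\frac{r_g}r\right)-\frac{\eta G}r .
\end{equation}

We now collect the terms proportional to $g_{12}^2$. Let $E=ur_1+\ub r_g$, so
that $t_+/t_-\simeq u\ub^2/E$. Integrating over $t$ in Eq.~(\ref{real}) and over
$v$ in $f_{12}$ gives
\begin{align}
\int dt\,T_I&=u\ub^2+2r_gu\ub-2r_1u^2-2E\ln\frac{u\ub^2}E,\nonumber\\
\int dt\,T_S&=u\ub^3-2r_g\ub^3-3r_1u(1-u^2),\\
4f_{12}&=3-4\int_0^1du\left\{\ub\ln(r-u)+\frac1{r-u}
\left[ur_1+E\ln\frac{\ub(r-u)}E\right]\right\}.\nonumber
\end{align}
The terms $E\ln E$ cancel between the real and virtual parts. Adding
Eqs.~(\ref{circle}) and (\ref{R2}), we find Eq.~(\ref{K12}) with
\begin{align}
K(r)&=-\frac56+\ln r-\int_0^1du\left[4\ub\ln(r-u)+\frac{2u\ub^2}{r-u}
-\frac{u\ub^3}{(r-u)^2}\right]\nonumber\\
&=-\ln r-\frac56+\sum_{n\ge1}\frac{6\,r^{-n}}{n(n+2)(n+3)},\label{series}\\
H(r)&=-\frac{r_g}r+\int_0^1du\,\bigg\{\frac4{r-u}
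\left[E\ln\frac{r-u}{u\ub}+(r_g+r_1)u\ub\right]\nonumber\\
&\hspace{9em}+\frac{2r_g\ub^3+3r_1u(1-u^2)}{(r-u)^2}\bigg\}.\label{H}
\end{align}
The coefficient in the series equals $1/n-3/(n+2)+2/(n+3)$, and summing it gives
Eq.~(\ref{K}). The series also shows that $K$ decreases strictly, starting from
$K(1)=0$. Since $r-u\ge\ub$, the logarithmic term in Eq.~(\ref{H}) is at least
$(4r_g/r)\int_0^1du\,\ub\ln(1/u)=3r_g/r$, so $H>0$.

The coefficient of $g_{22}^2$ is purely virtual and also decreases with $r$:
\begin{equation}\label{K22}
K_{22}=2f_{22}-\Sigma_2(0)=-2\int du\,dv\,\ln\left[1-\frac{uv}{(u+v)r+zr_g}\right]
\simeq\frac1{9r}+\frac1{120r^2}.
\end{equation}
For the coefficient of $g_{11}^2$ the region of integration is $r_g<u<1$,
$r_g/u<t<\ub+r_g$, and
\begin{align}
\int dt\,du\,2D_1T_I&=\tfrac23-2r_g(2Q-2\ell+5),\nonumber\\
\int dt\,du\,D_1^2T_S&=\ell-\tfrac{10}3+3r_g(2\ell-1),\\
2f_{11}&=3+2r_g(Q-\ell+1).\nonumber
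\end{align}
The last line follows from $\partial f_{11}/\partial r_g=-J_{11}$ and
$J_{11}\simeq2\ell-2-Q$. Adding $-\frac{10}3+3r_g$ from Eq.~(\ref{circle}) gives
Eq.~(\ref{K11}).

The remaining terms linear in $\eta$ come from $T_\eta$ and from
Eqs.~(\ref{virt}) and (\ref{R2}). With
$J_{12}\simeq\int_0^1du\,\ub\,\{\ln[\ub(r-u)/E]-1\}/(r-u)$ their sum is
\begin{align}
K'_\eta={}&g_{11}g_V(Q-2\ell+5)+g_Vg_A\cos2\theta_\sq\int_0^1\frac{\ub\,du}{r-u}
\left[\ln\frac{r-u}{u\ub}+u\right]\nonumber\\
&-g_Vg_{22}J_{22}-\frac Gr+2\int_{r_g}^1\frac{du}u\,(u-r_g)\,\ub^3Z(u).
\label{Kp}
\end{align}
This completes the derivation of Eq.~(\ref{main}). Every term of $K'_\eta$ is
suppressed by $g_{11}$ or by $1/r$. For $0.30\le|s|\le0.45$ and $r\ge2$ it changes
$X$ by less than 0.02 MeV, and we neglect it in the bounds.

We also need the width $\Gamma_2$ for $Z\to\sq\bar\sq$, whose one-loop corrections
are known~\cite{squark}. Neglecting $m_b$ and $m_\sq$ in the corrections,
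\begin{align}
\Gamma_2&=\Gamma_0\,g_{11}^2\left[\tfrac12(1-4r_1)^{3/2}
\left(1+\frac{4\alpha_s}\pi\right)+\kappa V\right],\\
V&=\frac12+\frac12\,{\rm Re}\int du\,dv\,\frac{1-z-2zr_g}{\Delta_{11}}
=\frac32-\ell+2r_g(Q-\ell+1).\nonumber
\end{align}
Here $V$ is the quark--gluino triangle subtracted at $q^2=0$. Two analytic checks
follow from the sum
\begin{equation}
K_{11}+V=-\tfrac32+6r_g(\ell-1).
\end{equation}
First, for a massless supermultiplet the total rate is proportional to
\[
\left(1+\frac{\alpha_s}\pi\right)+\frac12\left(1+\frac{4\alpha_s}\pi\right)
-\frac32\kappa=\frac32\left(1+\frac{4\alpha_s}{3\pi}\right),
\]
in agreement with the Adler function of supersymmetric QCD~\cite{SS}. Second, the
term $6r_g\ell$ is the one required by the renormalization group. The tree-level
rate contains $-3r_1$, and $r_1$ runs by $-2\kappa r_g\ell$ between $m_\sg$ and
$M_Z$.

For numerical values we adopt the inputs of Ref.~\cite{LR}: $\alpha_s=0.120$,
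$\sin^2\theta_W=0.2311$, $m_b=4.1$ GeV, $m_\sq=5.5$ GeV, $m_\sg=16$ GeV and
$|s|=0.30$. Then $\kappa\Gamma_0=50.7$ MeV. At $t=r_b$ we have $B_1=4.218$,
$\Sigma_1=4.532$, $r_gB_1'=0.361$ and $r_g\Sigma_1'=0.431$. For $\eta>0$
($\eta<0$), Eq.~(\ref{res}) gives ${\cal R}_1=0.0817$ $(0.1206)$, and the
right-hand side of Eq.~(\ref{circle}) is $-0.0616$ $(-0.0773)$. Quark exchange
thus contributes 1.02 (2.19) MeV to $\Gamma_3$. The other terms add about
0.05 MeV or less, so that
\begin{equation}\label{G3}
\Gamma_3\simeq1.05~{\rm MeV}\quad(\eta>0),\qquad
\Gamma_3\simeq2.2~{\rm MeV}\quad(\eta<0).
\end{equation}
As a check we take the parameters of Ref.~\cite{CK}, namely $g_{11}=0$,
$m_b=4.5$ GeV, $m_\sq=3$ GeV and $m_\sg=16$ GeV, with $\alpha_s(M_Z/2)=0.132$. The
same equations give 1.9 (4.3) MeV, to be compared with the published 1.9 (4.4)
MeV. The sign convention for $\sin2\theta_\sq$ in that paper is opposite to ours.

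Table~\ref{check} compares our $X-\Gamma_3$ with the virtual corrections of
Ref.~\cite{LR}. For $\eta>0$ they agree to 0.2 MeV from 120 to 655 GeV. For
$\eta<0$ our values would be 2 MeV lower. The loop correction used there thus
corresponds to $\eta>0$, and by Eq.~(\ref{G3})
\begin{equation}
x\le\Gamma_3<1.1~{\rm MeV}.
\end{equation}
The values $x=1.5$--3 MeV cannot be reached with any tagging efficiency. The width
of 4.4 MeV quoted in their support belongs to the other sign of $\eta$, a larger
mixing angle and a lighter $\sq$. Reversing the sign does not help: it doubles
$\Gamma_3$ but lowers $X$ by 0.8 MeV.

\begin{table}
\caption{The inclusive and virtual shifts, in MeV, for $|s|=0.30$ and $\eta>0$.
The two middle entries of the last row are read from the $\Gamma({\rm had})$ row
of Table 2 of Ref.~\cite{LR}.\label{check}}
\begin{center}
\begin{tabular}{lcccc}\hline\hline
$m_{\sq'}$ (GeV) & 120 & 180 & 275 & 655\\ \hline
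$X$ & $-0.11$ & $-1.39$ & $-2.44$ & $-4.34$\\
$X-\Gamma_3$ & $-1.2$ & $-2.4$ & $-3.5$ & $-5.4$\\
$\delta\Gamma_v$ of Ref.~\cite{LR} & $-1.3$ & $-2.6$ & $-3.7$ & $-5.6$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

To bound $m_{\sq'}$ we choose the phase that maximizes $X$ and drop the negative
term $-H$. In MeV,
\begin{gather}
X\le\bar X=c_1g_{11}^2+50.7\left\{g_{12}^2\left[K(r)+c_2\right]
+g_{22}^2K_{22}\right\}+c_3|\sin2\theta_\sq|,\nonumber\\
\Gamma_2=c_4\,g_{11}^2,\label{env}
\end{gather}
with the coefficients of Table~\ref{coef}. The function $\bar X$ decreases
strictly with $r$. The dependence on the light masses is weak. The first row of
the table gives the least restrictive bounds, and we use it below.

\begin{table}
\caption{Coefficients in Eq.~(\ref{env}) at the corners of the light mass
range.\label{coef}}
\begin{center}
\begin{tabular}{ccccccc}\hline\hline
$m_\sg$ (GeV) & $m_\sq$ (GeV) & $B_1(r_b)$ & $c_1$ & $c_2$ & $c_3$ & $c_4$\\ \hline
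16 & 5.5 & 4.22 & 42 & 0.159 & 0.70 & 1028\\
16 & 2 & 4.44 & 42 & 0.104 & 0.77 & 1050\\
12 & 5.5 & 4.68 & 63 & 0.119 & 0.63 & 999\\
12 & 2 & 5.00 & 63 & 0.064 & 0.70 & 1021\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The tagged width changes by $\delta\Gamma_v+x$ and the hadronic width by
$X+\Gamma_2$. Therefore
\begin{equation}\label{Rb}
\Gamma_{\rm had}\,\delta R_b=(1-R_b)X-R_b\Gamma_2-(\Gamma_3-x)
\le(1-R_b)\bar X-R_b\Gamma_2 .
\end{equation}
The right-hand side no longer contains $x$. The $3\sigma$ condition of
Ref.~\cite{LR}, $\delta R_b\ge-0.0013$, requires
$\bar X-0.275\,\Gamma_2\ge-2.89$ MeV. The present measurement is
$R_b=0.21629\pm0.00066$ and the Standard Model (SM) value is
$0.21588\pm0.00009$~\cite{Gfitter}. These replace $-2.89$ MeV by $-2.05$ MeV at
$2\sigma$ and by $-3.53$ MeV at $3\sigma$. The resulting limits are listed in
Table~\ref{bounds}. With the data of Ref.~\cite{LR}, the three-body decay does
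relax the bound, as argued there, but from 200 GeV to at most about 300 GeV.

\begin{table}
\caption{Upper bounds on $m_{\sq'}$ from $R_b$ alone at order $\alpha_s$, for any
$x\le\Gamma_3$ and any phase. Entries are in GeV, rounded to 5 GeV.\label{bounds}}
\begin{center}
\begin{tabular}{cccc}\hline\hline
$|\sin\theta_\sq|$ & $3\sigma$, data of Ref.~\cite{LR} & $2\sigma$, present &
$3\sigma$, present\\ \hline
0.30 & 300 & 210 & 400\\
0.39 & 200 & 165 & 240\\
0.45 & 165 & 140 & 190\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

One should expect the inequality (\ref{Rb}) to be nearly saturated. In an
idealized double-tag measurement, $R_b$ is the square of the fraction of tagged
hemispheres divided by the fraction of doubly tagged events~\cite{LEP}. Suppose
the hemispheres of a rare class of events are tagged with efficiencies $e_1$ and
$e_2$ relative to an ordinary $b$ jet. To first order that class enters this ratio
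with weight $e_1+e_2-e_1e_2$. The weight is 1 whenever one hemisphere holds an
ordinary $b$ jet, however the opposite ``fat'' jet is tagged.

Since $g_{12}$ vanishes with the mixing angle, $R_b$ alone gives no bound as
$s\to0$. In that limit $\Gamma_2$ grows to about 6 MeV. A quantity sensitive to
both effects is the excess of the non-$b$ width over the $b$ width,
\begin{equation}
W=\Gamma_eR_\ell\,(1-2R_b).
\end{equation}
Here $R_\ell$ is the ratio of the hadronic width to that of a massless lepton
pair, and $\Gamma_e=83.983$ MeV serves as a fixed unit. Oblique corrections affect
$W$ only through the effective weak angle, which is measured directly. The value
$R_\ell=20.767\pm0.025$~\cite{Gfitter} gives $W=989.6\pm2.6$ MeV. The SM partial
widths of Ref.~\cite{Dubovyk} give
\begin{equation}\label{WSM}
W=\left[989.7+39.5\left(\frac{\alpha_s(M_Z)}{0.1184}-1\right)\right]{\rm MeV}.
\end{equation}

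The modified running of $\alpha_s$ must be included here, because it acts on the
whole hadronic width. The lattice average $\alpha_s(M_Z)=0.1183(7)$~\cite{FLAG}
fixes the coupling below the new thresholds. We evolve it with
$d\alpha_s^{-1}/d\ln\mu=b_0/(2\pi)+b_1\alpha_s/(8\pi^2)$. The
coefficients~\cite{MV} are $(b_0,b_1)=(\frac{23}3,\frac{116}3)$ in the SM,
$(\frac{15}2,35)$ above $m_\sq$, and $(\frac{11}2,-\frac{26}3)$ above $m_\sg$. For
$m_\sq=5.5$ GeV and $m_\sg=16$ (12) GeV we find $\alpha_s^{-1}(m_\sg)=6.18$ (5.81)
and $\alpha_s(M_Z)=0.130$ (0.132), consistent with Ref.~\cite{CLR}. We keep
$\alpha_s=0.120$ in Eq.~(\ref{env}), since a larger value would tighten the bound.

The new particles also change the coefficient of $(\alpha_s/\pi)^2$ in the
hadronic width. Each light quark flavor contributes
$-\frac16[\frac{11}2-4\zeta(3)]$ to it~\cite{CKT}, and the gluino counts as three
flavors. The squark counts as a quarter of a flavor, with $\frac{11}2$ replaced by
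$\frac{13}2$ because the constant in its vacuum polarization is $\frac83$ rather
than $\frac53$. The total change is $-0.42$, which lowers $W$ by 0.7 MeV. Together
with Eq.~(\ref{WSM}) this gives $W_0=992.9$ (993.5) MeV. We assign an error of
0.7 MeV for the SM inputs, higher orders and the extrapolation of
Eq.~(\ref{WSM}), making the total error 2.7 MeV.

At this order gluino pairs are produced as well. The width for
$Z\to q\bar q\sg\sg$ is 0.21 (0.75) MeV~\cite{CK2}, of which 78\% has $q\ne b$.
That for $Z\to\sg\sg$ is about 0.1 MeV~\cite{Luo}. We make the choice least
favorable to the bound and count all these events as $b\bar b$. The former are
already contained in $W_0$, so moving them to the $b$ sample counts twice. The
reduction of $W$ is then $\delta=0.4$ (1.3) MeV, and
\begin{equation}
W\ge W_0-\delta+\Gamma_2-\bar X\ge992.2~{\rm MeV}+\Gamma_2-\bar X .
\end{equation}
The one-sided 95\% C.L. limit $W<994.0$ MeV therefore requires
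$\bar X-\Gamma_2>-1.8$ MeV.

At $m_{\sq'}=165$ GeV we have $r=3.274$, $K=-1.850$ and $K_{22}=0.0347$, so that
\begin{equation}
\bar X-\Gamma_2=\left[-986\,g_{11}^2-21.4\,s^2c^2+1.76\,g_{22}^2
+1.40\,|sc|\right]{\rm MeV}.
\end{equation}
The first three terms form a quadratic in $s^2$ with negative leading coefficient,
and $|sc|$ is concave in $s^2$. The function thus has a single maximum on
$0\le s^2\le1$. It lies at $s^2=0.123$ and equals $-1.86$ MeV. No mixing angle
meets the requirement, and since $\bar X$ decreases with $r$, none does at any
larger mass. We conclude that
\begin{equation}\label{final}
m_{\sq'}<165~{\rm GeV}\qquad(95\%~{\rm C.L.})
\end{equation}
for all $\theta_\sq$, all phases and all $x\le\Gamma_3$. At $2\sigma$ the
requirement becomes $\bar X-\Gamma_2>-2.8$ MeV and the limit is 220 GeV.

These are fixed-order results, valid for $\kappa\ln r\ll1$. The $\alpha_s^2$
correction to $X$ has not been calculated. A 10\% change in $X$ would move
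Eq.~(\ref{final}) by about 4\% and the 300 GeV limit by about 11\%.

Finally we note the consequence for the top squark. The examples with a heavier
top squark in Ref.~\cite{LR} assume $m_{\sq'}=275$ GeV, which Eq.~(\ref{final})
disfavors. In the MSSM at tree level, $SU(2)_L$ fixes the left-handed entry of the
top squark mass matrix to be
$c^2m_{\sq'}^2+s^2m_\sq^2+m_t^2-m_b^2+M_W^2\cos2\beta$. The smaller eigenvalue
cannot exceed this entry. For $\tan\beta\ge1$, Eq.~(\ref{final}) then implies
$m_{\tilde t}<240$ GeV for any top squark mixing.

In summary, we have obtained the sum of the real and virtual gluino corrections to
$Z$ decays into bottom quarks in analytic form. The result passes two analytic
checks and reproduces earlier numerical values of both parts. It shows that the
large terms in $\Gamma(Z\to b\bar\sq\sg/\bar b\sq\sg)$ are taken out of
$\Gamma(Z\to b\bar b)$, which limits the compensation available to $R_b$. The range
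of 215--655 GeV previously quoted for the $3\sigma$ bound is replaced by a ceiling
of about 300 GeV. Present $Z$-pole data and the running of $\alpha_s$ require
$m_{\sq'}<165$ GeV at 95\% C.L. for any mixing angle, independently of the Higgs
couplings of the squarks.

\end{document}
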